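\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}

\title{\bf RIGIDITY OF THE QUANTUM NAMBU BRACKET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiples of the unit matrix, all skew-symmetric triple
brackets of time-dependent $N\times N$ matrices, $N\ge4$, that obey the
Fundamental Identity and reduce to the commutator in the light-cone gauge.
All have the form of the trace bracket of Awata, Li, Minic and Yoneya. The
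same form accounts for every simple factor other than $sl_2$ in the gauge
algebra of any finite-dimensional 3-Lie algebra. We prove that no sequence of
such algebras reproduces the one-loop traces of a three-dimensional world
volume, and that keeping time continuous and local does not help. Classical
amplitudes, in contrast, can be reproduced exactly by finite brackets that
also have the derivation property and an invariant metric.
\end{abstract}

\section{Introduction: Trace vs.\ Jacobian}

The light-cone membrane turns into Matrix theory \cite{bfss} when functions
on a surface are replaced by $N\times N$ matrices and Poisson brackets by
commutators \cite{hoppe}. This regularization has an exact $U(N)$ gauge
symmetry, and it recovers both the brackets and the spectrum of the surface
at large $N$. The covariant membrane action is built instead from the Nambu
bracket $\{f,g,h\}=\epsilon^{ijk}\partial_if\,\partial_jg\,\partial_kh$, which
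generates the volume preserving diffeomorphisms (VPD) of the world volume.

It was proposed in \cite{almy,minic} to reach a covariant Matrix theory by
discretizing this bracket while keeping its Fundamental Identity (F.I.)
\cite{nambu}. The example found there is the \emph{trace bracket}
\begin{equation}
[A,B,C]=(\tr A)[B,C]+(\tr B)[C,A]+(\tr C)[A,B].
\label{almy}
\end{equation}
It obeys the F.I., but it is not a derivation of the matrix product. The
expression $\dot F[G,W]+\dot G[W,F]+\dot W[F,G]$ looks much more like a
Jacobian, but it violates the F.I.\ \cite{minic}. The discretization was
therefore left open.

Later work has narrowed the problem. A finite-dimensional bracket with a
positive invariant metric is a sum of abelian and four-dimensional pieces
\cite{positive}. In Lorentzian signature one also finds central extensions of
brackets like (\ref{almy}), and for any signature there is an inductive
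structure theorem \cite{lorentz}. These results assume an invariant metric,
and in indefinite signature they do not decide which large $N$ limits are
possible. On the constructive side, Zariski quantization \cite{zariski} is
infinite-dimensional. The truncations of \cite{trunc} are finite and keep the
derivation property, but they do not cover the ordinary Jacobian and do not
supply a metric from which an action could be built. The covariant models of
\cite{yoneya,katagiri} use, respectively, a variant of (\ref{almy}) and a
restricted class of VPD. The general problem is described as unresolved in
\cite{katagiri}; see also the recent account \cite{hm}.

Is (\ref{almy}) only a first example, or is it essentially all there is? We
establish: a) that its form is forced by the light-cone gauge, and also by the
presence of a simple gauge factor larger than $sl_2$; b) that finite brackets
obeying the F.I.\ cannot approach the Nambu bracket in the way that
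commutators approach the Poisson bracket; c) that two weaker limits do exist,
with all three classical properties exact. No metric is assumed in a) or b).
The first two points may be pictured as follows.

\begin{center}
\begin{tabular}{ccc}
F.I.\ + light-cone gauge &$\Rightarrow$& trace bracket\\[4pt]
F.I.\ + finitely many modes &$\Rightarrow$& gauge factors of trace type, or $sl_2$\\
&&$\Downarrow$\\
&& no one-loop limit to 3D VPD
\end{tabular}
\end{center}

Section 2 contains the two uniqueness theorems, section 3 the obstructions to
a continuum limit, and section 4 the constructions.

\section{Quantum Nambu Brackets and Gauge Symmetry}

The properties at issue for a trilinear bracket are these.
\begin{enumerate}
\item Skew-symmetry in the three arguments.
\item Derivation of an associative product,
$[ab,c,d]=a[b,c,d]+[a,c,d]b$.
\item Fundamental Identity: each operator $D(x,y)=[x,y,\cdot\,]$ is a
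derivation of the bracket. Equivalently,
\begin{equation}
[D(x,x'),D(y,y')]=D([x,x',y],y')+D(y,[x,x',y']).
\label{fi}
\end{equation}
\end{enumerate}
A vector space $L$ with properties 1 and 3 is a \emph{3-Lie algebra}. By
(\ref{fi}) the $D(x,y)$ span a Lie algebra $\fg(L)$, its \emph{gauge algebra}.
Property 2 is not needed until section 4. In sections 2 and 3 real algebras
are complexified.

Classically $\{\tau,g,w\}=\{g,w\}$, where $\tau$ is world-volume time and the
right side is the spatial Poisson bracket. The corresponding condition for a
matrix bracket to give the commutator in the gauge $X^+=\tau\one$ is, after a
choice of normalization,
\begin{equation}
[\tau\one,G,W]=[G,W].
\label{lc}
\end{equation}
We let the matrix entries lie in an arbitrary commutative unital complex
algebra $\cO$, and let $\tau$ be any element of $\cO$. Continuous time is
$\cO=C^\infty(\RR)$. Functions on a finite set give cubic matrices, with the
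third index as discrete time. The bracket is trilinear over $\CC$ only, so it
may contain derivatives of any order or be nonlocal.

\begin{theorem}\label{t:lc}
Let $N\ge4$. Every skew-symmetric bracket on $\Mat_N(\cO)$ that obeys the
F.I.\ and (\ref{lc}) has the form
\begin{equation}
[F,G,W]=\lambda(F)[G,W]+\lambda(G)[W,F]+\lambda(W)[F,G]+z(F,G,W)\one,
\label{unique}
\end{equation}
where $\lambda$ and $z$ take values in $\cO$, $\lambda(F)$ is a $\CC$-linear
function of $\tr F$, and $\lambda(\tau\one)=1$. The term $z$ vanishes if
$\cO=\CC$, or if $\cO=C^\infty(\RR)$ and the bracket is a differential
operator with constant coefficients.
\end{theorem}

\begin{proof}
By (\ref{lc}) and the F.I., the commutator with any
$\varepsilon\in\Mat_N(\cO)$ is a derivation of the bracket. So the
$\cO$-valued form $\Phi=\tr([F_1,F_2,F_3]F_4)$ is invariant under these
commutators. Put $F_j=f_jx_j$, with $f_j\in\cO$ and $x_j\in\Mat_N(\CC)$.

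Take $\varepsilon$ constant first. The invariant multilinear forms in four
matrices are spanned by the $T_\sigma$, $\sigma\in S_4$, where $T_\sigma$ is
the product of the traces $\tr(x_jx_{\sigma(j)}\cdots)$ over the cycles of
$\sigma$ \cite{procesi}. Hence
\[
\Phi=\sum_\sigma c_\sigma(f_1,f_2,f_3,f_4)\,T_\sigma(x_1,x_2,x_3,x_4).
\]
On the matrix units $x_j=E_{j\sigma(j)}$, which exist since $N\ge4$, the form
$T_\sigma$ equals $1$ and all the others vanish. Thus the $c_\sigma$ are
unique, and they are $\cO$-linear in $f_4$.

Now take $\varepsilon=eE_{kk}$ with $e\in\cO$, and evaluate on the same matrix
units. Invariance says that the factor $e$ can be moved in $c_\sigma$ from
slot $k$ to slot $\sigma^{-1}(k)$. So $c_\sigma$ depends only on the products
of the $f_j$ over the cycles, and is $\cO$-linear in the product belonging to
the cycle through $4$. Each term of the bracket is therefore a multilinear
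function of traces, times an ordered product of the remaining matrices.

A term containing $\tr(F_iF_j)$, with $i,j\le3$, is symmetric in $i,j$ and is
excluded by skew-symmetry. The other terms combine into antisymmetric sums.
Writing $f,g,w$ for scalar matrices and $A,B,C$ for traceless ones, we obtain
\begin{equation}
\begin{aligned}
{}[A,B,C]&=\alpha\,S(A,B,C)+q(\tr A[B,C])\one, &
[f,A,B]&=\lambda(f)[A,B],\\
[f,g,A]&=\beta(f,g)A, &
[f,g,w]&=\gamma(f,g,w)\one .
\end{aligned}
\label{ansatz}
\end{equation}
Here $S$ is the signed sum of the six orderings of $ABC$, $\alpha\in\cO$, and
$q,\lambda,\beta,\gamma$ are $\CC$-multilinear maps into $\cO$. Condition
(\ref{lc}) gives $\lambda(\tau\one)=1$.

If $[F,G]=0$, then $D(F,G)$ annihilates $\tau\one$. By the F.I.\ and
(\ref{lc}) it is then a derivation of the commutator. For $D(f,g)$ this gives
$\beta(f,g)[A,B]=2\beta(f,g)[A,B]$, so $\beta=0$. For $F=E_{11}-E_{44}$ and
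$G=E_{22}-E_{44}$ we have $D(F,G)A=\alpha(GAF-FAG)$. This sends $E_{12}$ to
$-\alpha E_{12}$ and annihilates $E_{23}$ and $E_{13}$. Since
$[E_{12},E_{23}]=E_{13}$, we get $\alpha=0$. This proves (\ref{unique}).

Next apply $D(f,g)$ to $[w,A,B]$. The F.I.\ gives
$\lambda(\gamma(f,g,w)\one)=0$. Then apply $D(E_{34},E_{43})$ to $[A,B,C]$,
with $A=eE_{12}$, $B=E_{21}$ and $C=E_{11}-E_{22}$. This operator annihilates
$A$, $B$ and $C$, so $\lambda(q(2e)\one)=0$ for all $e$. If $\cO=\CC$, then
$\lambda$ is injective on scalars. In the differential case $\lambda$ has a
nonzero polynomial symbol, and symbols multiply under composition. In both
cases $q=\gamma=0$.
\end{proof}

Conversely, every such $\lambda$ gives a solution with $z=0$. The verification
of the F.I.\ in \cite{almy} applies unchanged, because it uses only that the
coefficients are central and vanish on brackets.

For $\cO=\CC$, Theorem \ref{t:lc} says that (\ref{almy}) is the only solution
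with $[\one,A,B]=N[A,B]$. In the differential case the solutions are exactly
those with $\lambda(F)=p(\partial_\tau)\tr F/N$, where $p(s)=s+O(s^2)$ is a
polynomial. In every case the bracket of three traceless matrices is a
multiple of $\one$. Classically, three functions on the surface give
$\{\tau u,v,w\}=u\{v,w\}$, which is in general not constant. Any correction of
$\dot F[G,W]+\text{cyclic}$ that restores the F.I.\ and keeps (\ref{lc}) must
therefore cancel its whole traceless part on traceless matrices.

One may try to escape by abandoning matrices and (\ref{lc}) altogether. Let
$L$ be any finite-dimensional 3-Lie algebra. An \emph{ideal} is a subspace $I$
with $[L,L,I]\subset I$. Then $[I,I,I]$ is again an ideal, and $I$ is
\emph{solvable} if iterating this operation leads to zero. From the structure
theory of Filippov, Kasymov and Ling \cite{nambu,kasymov,ling} we need one
result, Ling's theorem: {\it $L$ has a largest solvable ideal $R$, and $L/R$
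is a direct sum of copies of the simple four-dimensional algebra $A_4$, given
by $[e_i,e_j,e_k]=\epsilon_{ijkl}e_l$.}

This does not by itself bound the gauge algebra. The bracket (\ref{almy}) is
solvable, and yet its gauge algebra contains $sl_N$. We now show that this is
the only mechanism by which a large simple factor can occur.

\begin{theorem}\label{t:gauge}
Let $L$ be a finite-dimensional 3-Lie algebra, let $\mu$ be a homomorphism of
$\fg(L)$ onto a simple Lie algebra $\fs$, and write $\mu(x,y)=\mu(D(x,y))$.
One of the following holds.
\begin{enumerate}
\item[(i)] $\fs=sl_2$, and $\mu(x,y)$ depends only on the images of $x,y$ in
a quotient of $L$ isomorphic to $A_4$.
\item[(ii)] There are linear maps $\lambda:L\to\CC$ and $\pi:L\to\fs$, with
$\lambda([L,L,L])=0$, such that
\begin{align}
\mu(x,y)&=\lambda(x)\pi(y)-\lambda(y)\pi(x),\label{mu}\\
\pi[x,y,z]&=\lambda(x)[\pi y,\pi z]+\lambda(y)[\pi z,\pi x]
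+\lambda(z)[\pi x,\pi y].\label{pi}
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Equation (\ref{fi}) holds with $\mu$ in place of $D$. It shows that for ideals
$I,I'$ the span $\mu(I,I')$ is an ideal of $\fs$, hence $0$ or $\fs$. Choose
an ideal $I$ that is minimal subject to $\mu(I,L)\ne0$.

Suppose first that $\mu(I,I)=\fs$. Then
$\fs=[\fs,\fs]\subset\mu([I,I,I],I)$, and minimality gives $[I,I,I]=I$. So $I$
is not solvable. By Ling's theorem some surjection $L\to A_4$ is nonzero on
$I$. Let $C$ be its kernel. The ideal $I\cap C$ is smaller than $I$, so
$\mu(I\cap C,L)=0$. Since $[C,L,I]\subset I\cap C$, equation (\ref{fi}) shows
that $\mu(C,L)$ commutes with $\mu(I,I)=\fs$. Hence $\mu(C,L)=0$ and
$\dim\fs\le\dim\Lambda^2A_4=6$. This is (i).

Suppose now that $\mu(I,I)=0$. For $y\in L$ define $\pi_y:I\to\fs$ by
$\pi_ya=\mu(y,a)$. For $a,b\in I$, equation (\ref{fi}) becomes
\begin{equation}
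[\pi_xa,\pi_yb]=\pi_y[x,a,b].
\label{key}
\end{equation}
The $\pi_xa$ span $\fs$, so the image of each $\pi_y$ is an ideal of $\fs$.
Pick $u$ with $\pi_u\neq0$; then $\pi_u$ is onto. The right side of
(\ref{key}) is antisymmetric in $a,b$, and therefore
$[\pi_ua,\pi_yb]=-[\pi_ub,\pi_ya]$. If $\pi_ua=0$, then $\pi_ya$ is central
and so vanishes. Thus $\pi_y=U_y\pi_u$ for a linear map $U_y$ of $\fs$. Using
(\ref{key}) twice,
\[
[\pi_ua,U_y\pi_ub]=U_y\pi_u[u,a,b]=U_y[\pi_ua,\pi_ub].
\]
By Schur's lemma $U_y$ is a scalar $\lambda(y)$. It is linear in $y$, and
$\lambda(u)=1$.

Let $L_0=\ker\lambda=\{y:\mu(y,I)=0\}$. By (\ref{fi}) this is an ideal. It has
codimension one, so it contains every bracket. For $y,y'\in L_0$ and $a\in I$,
\[
[\mu(u,a),\mu(y,y')]=\mu([u,a,y],y')+\mu(y,[u,a,y'])=0 .
\]
Hence $\mu(L_0,L_0)=0$, which is (\ref{mu}) with $\pi=\mu(u,\cdot)$. Finally,
for $x,y,z\in L_0$, equation (\ref{fi}) gives
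\[
\pi[x,y,z]=[\mu(x,y),\pi z]-\mu([x,y,u],z)=0,\qquad
\pi[u,y,z]=[\pi y,\pi z].
\]
Since $L=\CC u\oplus L_0$ and $\pi u=0$, this is (\ref{pi}).
\end{proof}

For $\fs=sl_N$ with $N\ge3$, the map $x\mapsto\pi(x)+\lambda(x)\one/N$ is thus
a homomorphism of $L$ onto the algebra (\ref{almy}).

\section{Continuum Limit and Spectrum of the Membrane}

Let $M$ be a closed connected three-manifold with a volume form, and let
$X^\mu$ be an immersion of $M$ in a Euclidean space. The vector fields
$D(X^\mu,X^\nu)$ are divergence free and span every tangent space. The kinetic
operator of a scalar field in this background,
\begin{equation}
\Delta=-\tfrac12\sum_{\mu,\nu}D(X^\mu,X^\nu)^2,
\label{lap}
\end{equation}
is therefore elliptic, self-adjoint and nonnegative. We call the quantities
\begin{equation}
\Tr\big(D(f_1,g_1)\cdots D(f_m,g_m)\,e^{-t\Delta}\big),\qquad t>0,
\label{loop}
\end{equation}
\emph{one-loop traces}. They make sense in a finite-dimensional 3-Lie algebra
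$L$ once elements have been chosen to represent the functions. We write
$\Delta_L$ for the resulting operator (\ref{lap}).

In two dimensions the analogous traces converge. On the sphere, represent the
coordinates by $2J_a/N$, with $J_a$ the spin matrices of size $N$. Represent a
polynomial $f$ by its symmetrization $\hat f$, and put
$D_N(f)=\frac N{2i}[\hat f,\cdot\,]$. The matrix Laplacian has eigenvalues
$l(l+1)$, $l<N$, with the classical multiplicities, and the matrix elements of
$D_N(f)$ tend to those of $\{f,\cdot\,\}$ \cite{hoppe}. Moreover $D_N(f)$
changes $l$ by at most $\deg f$. By the Leibniz rule and $\|2J_a/N\|\le1$, its
norm on level $l$ is at most $C_f(1+l)$, uniformly in $N$. Dominated
convergence now gives the classical traces.

In three dimensions a single trace already fails. Given $f,g,h,k$, define
\begin{equation}
\delta=D(f,g),\qquad r=[\delta^3h,\delta h,k],\qquad
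Y=[\delta,D(r,\delta h)].
\label{Y}
\end{equation}

\begin{theorem}\label{t:loop}
In every finite-dimensional 3-Lie algebra, for all $f,g,h,k$ and all $X^\mu$,
the operator $Y$ is nilpotent and $\tr(Y^2e^{-t\Delta_L})=0$. On every $M$
there are real smooth functions $f,g,h,k$ with $\Tr(Y^2e^{-t\Delta})<0$.
Hence no sequence of finite-dimensional 3-Lie algebras reproduces the traces
(\ref{loop}).
\end{theorem}

\begin{proof}
We first show that $r=0$ in $A_4$. There $\delta$ is traceless. Its rank is at
most two, since it annihilates $f$ and $g$ and vanishes if they are dependent.
By the Cayley--Hamilton theorem $\delta^2$ is a scalar on the image of
$\delta$. So $\delta^3h$ is a multiple of $\delta h$, and $r=0$.

Consider the image of $D(r,\delta h)$ in a simple quotient of $\fg(L)$. In
case (i) of Theorem \ref{t:gauge} it vanishes because $r$ maps to zero in
$A_4$. In case (ii) it vanishes by (\ref{mu}), because $r$ and $\delta h$ are
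brackets. So $D(r,\delta h)$ lies in the solvable radical of $\fg(L)$.

We use the following standard fact \cite{bourbaki}: {\it if $\fh$ is a
finite-dimensional complex Lie algebra with radical $\fr$, then $[\fh,\fr]$
acts as zero in every finite-dimensional irreducible representation.} Choose a
basis of $L$ adapted to a composition series under $\fg(L)$. All gauge
transformations are then block triangular, and the diagonal blocks of $Y$
vanish. This proves the first assertion.

On $M$ take local coordinates in which the volume form is
$dx\wedge dy\wedge dz$, and choose functions equal near a point to
\[
f=x,\qquad g=y,\qquad h=xz+z^4/24,\qquad k=y^2/2 .
\]
Near that point $\delta=\partial_z$, $\delta h=x+z^3/6$ and $\delta^3h=z$.
Therefore
\begin{equation}
r=y,\qquad D(r,\delta h)=-\partial_z+\tfrac12z^2\partial_x,\qquad
Y=z\,\partial_x .
\label{cl}
\end{equation}
So $Y$ is a nonzero real divergence-free vector field, and in particular it is
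antisymmetric. With $\psi_n$ the normalized eigenfunctions of $\Delta$ and
$\kappa_n$ the eigenvalues,
$\Tr(Y^2e^{-t\Delta})=-\sum_ne^{-t\kappa_n}\|Y\psi_n\|^2<0$.
\end{proof}

The operator $Y$ contains nested brackets, which may pass through high modes.
One could ask for less, namely that single brackets converge among a fixed
number of low eigenmodes. This also holds for the matrix sphere, and it also
fails here. Let $E_\Lambda$ be the complex span of the eigenfunctions of
$\Delta$ with eigenvalues in $(0,\Lambda]$. Let $b_\Lambda$ be the Nambu
bracket followed by orthogonal projection on $E_\Lambda$, and fix any norm on
the space of brackets on $E_\Lambda$.

\begin{theorem}\label{t:gap}
For each sufficiently large $\Lambda$ there is $c>0$ with the following
property. Let $L$ be any finite-dimensional 3-Lie algebra and $\Pi$ a spectral
projector of some $\Delta_L$. Under any linear identification of $\Pi L$ with
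$E_\Lambda$, the bracket $\Pi[\cdot,\cdot,\cdot]$ is at distance at least $c$
from $b_\Lambda$.
\end{theorem}

\begin{proof}
Consider a skew-symmetric bracket $b$ on a finite-dimensional space $E$, not
necessarily obeying the F.I. Call it \emph{small} if there is a chain of
ideals $0=J_0\subset\dots\subset J_m=E$ in which each step satisfies
\[
b(J_i,J_i,J_i)\subset J_{i-1}\qquad\text{or}\qquad\dim J_i/J_{i-1}\le4 .
\]
By Ling's theorem the bracket of $L$ is small. The projector $\Pi$ is a
polynomial in $\Delta_L$, so it maps every ideal into itself. The chain
$\Pi J_i$ then shows that $\Pi[\cdot,\cdot,\cdot]$ is small on $\Pi L$.

The small brackets on $E_\Lambda$ form a closed set. Indeed, once repetitions
are deleted there are finitely many types of chain, the chains of each type
lie in a compact flag manifold, and the conditions are closed. It remains to
show that $b_\Lambda$ is not small for large $\Lambda$.

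Suppose that it is, and refine the chain as far as possible. Refinement
preserves the conditions. For real $f,g$ the operator $b_\Lambda(f,g,\cdot)$
is anti-Hermitian, so the Hermitian complement of an ideal is an ideal. Thus
$E_\Lambda$ is the direct sum of the minimal ideals
$W_i=J_i\cap J_{i-1}^\perp$, and brackets involving two different summands
vanish. Each $W_i$ is either abelian, or has dimension at most four and
satisfies $b_\Lambda(W_i,W_i,W_i)=W_i$.

The form $\int b_\Lambda(f,g,h)k$ is totally antisymmetric. It follows that a
nonabelian $W_i$ is orthogonal to the other summands for the bilinear form
$\int fg$, which is therefore nondegenerate on $W_i$. The four-form is then
nonzero on $W_i$. Hence $\dim W_i=4$, the four-form is a multiple of
$\epsilon_{ijkl}$, and $W_i\cong A_4$.

Consequently $r$, computed with $b_\Lambda$, vanishes identically. Evaluate it
on the projections of the functions used in (\ref{cl}). Eigenfunction
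expansions converge in every Sobolev norm, and the omitted constant modes do
not affect brackets. So the result tends to the classical $r\ne0$ as
$\Lambda\to\infty$, a contradiction for all large $\Lambda$.
\end{proof}

On the round $S^3$ the threshold can be located exactly. The four harmonics
$\mathcal H_1$ of degree one form $A_4$. Add the nine harmonics $\mathcal H_2$
of degree two. An ideal is $so(4)$ invariant, so the only proper candidates
are $\mathcal H_1$ and its complement $\mathcal H_2$. Neither is an ideal,
because $b_\Lambda(\mathcal H_1,\mathcal H_1,\mathcal H_2)=\mathcal H_2$. Thus
the lowest thirteen nonconstant modes of $S^3$ already cannot be approximated.

Matrix theory keeps time continuous, so its fields form an
infinite-dimensional space. We now treat this case without assuming
(\ref{lc}) or any $U(N)$ symmetry. Let the world volume be
$\RR\times\Sigma$, with $\Sigma$ a closed surface. For functions on $\Sigma$
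define
\begin{equation}
\begin{gathered}
\xi(u)=-iD(e^{i\tau}u,e^{-i\tau}1),\qquad Y'=[\xi(w),D(u,v)],\\
K_a=[\xi(u_a),\xi(v_a)],\qquad \Delta'=-\sum_aK_a^2 .
\end{gathered}
\label{Yp}
\end{equation}
Classically $\xi(u)=\{u,\cdot\,\}$ and $D(u,v)=\{u,v\}\partial_\tau$. Hence
$K_a=\xi(\{u_a,v_a\})$ and $Y'=\varphi\,\partial_\tau$, with
$\varphi=\{w,\{u,v\}\}$. Locally every function is a Poisson bracket. We can
therefore choose finitely many real functions such that $\varphi\not\equiv0$
and $\Delta'$ is elliptic on $\Sigma$. On the modes of frequency $\omega$,
\begin{equation}
\Tr_\omega(Y'^2e^{-t\Delta'})=-\omega^2\Tr(\varphi^2e^{-t\Delta'}),
\label{freq}
\end{equation}
and the last trace is strictly positive.

\begin{theorem}\label{t:time}
Let $V$ be finite-dimensional. Let a bracket on $C^\infty(\RR,V)$ obey the
F.I.\ and be a differential operator of any finite order with constant
coefficients. However the functions $1,u,v,w,u_a,v_a$ are represented in $V$,
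the trace of $Y'^2e^{-t\Delta'}$ on $e^{i\omega\tau}V$ is independent of
$\omega$. Hence no sequence of such brackets reproduces (\ref{freq}).
\end{theorem}

\begin{proof}
The gauge transformations are differential operators of bounded order. Those
with constant coefficients form a finite-dimensional Lie algebra $\fh$, which
contains $\xi(u)$ and $D(u,v)$ for all $u,v\in V$. It acts on
$e^{i\omega\tau}V$ by a representation $\rho_\omega$ that is polynomial in
$\omega$.

Take a Levi decomposition $\fh=\fs\oplus\fr$, with $\fs$ semisimple. The
elements $Y'$ and $K_a$ lie in $[\fh,\fh]=\fs\oplus[\fh,\fr]$. For each
$\omega$, the second summand has zero diagonal blocks along a composition
series. So in the trace we may replace $Y'$ and $K_a$ by their components in
$\fs$.

Any integer combination of coroots of $\fs$ has integer eigenvalues in
$\rho_\omega$. Its characteristic polynomial is continuous in $\omega$, and so
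is constant. Thus the weights of $\rho_\omega|_\fs$ and their multiplicities
do not depend on $\omega$. These representations are all equivalent, and the
trace is constant.
\end{proof}

The proof uses only the closure of the gauge algebra. It applies to any Lie
algebra of linear gauge transformations of bounded order in $\partial_\tau$,
whether or not it comes from a triple bracket. What is lost are the
transformations $\varphi\,\partial_\tau$, which shift time by an amount
depending on the point of the membrane. This agrees with \cite{katagiri},
where they are removed by the condition $\{u,v\}=0$ on the gauge parameters.

\section{Derivation Property and a Covariant Action}

All three obstructions of section 3 involve the spectrum of a Laplacian. This
is essential. Without it finite approximations exist, even with the derivation
property.

\begin{theorem}\label{t:exist}
(a) Let $E$ be a finite-dimensional space of real smooth functions on $M$, and
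let $K\ge2$. There exist a finite-dimensional commutative unital algebra
$\cA$ with a bracket having properties 1, 2 and 3, a linear functional
$\langle\cdot\rangle$ on $\cA$, and a linear injection $E\to\cA$, as follows.
The functional vanishes on brackets, and the metric $\langle ab\rangle$ is
invariant and nondegenerate. For every expression of degree at most $K$ in
elements of $E$, formed with products and brackets, $\langle\cdot\rangle$
equals the classical integral over $M$.

(b) There are algebras with properties 1, 2 and 3, spanned by $(2K)^3$ Fourier
modes, whose structure constants tend to those of the Nambu bracket on $T^3$
as $K\to\infty$.
\end{theorem}

Part (a) adapts the method of Lie algebra expansions \cite{expansion}. Part
(b) uses the idea of \cite{trunc}, which is to truncate at a zero of the Nambu
tensor. We place the zeros at complex points and send them to infinity.

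\begin{proof}
(a) Let $F_0=\RR$, and let $F_j$ be the finite-dimensional span of all
expressions of degree $j$ in elements of $E$. Extend the product and bracket
linearly in a formal variable $s$. Then
$\mathcal B=\bigoplus_{j\le K}s^jF_j$ is a subalgebra of
$C^\infty(M)[s]/(s^{K+1})$ for both operations, and it inherits the three
properties. Put $\langle\sum s^jf_j\rangle=\sum\int_Mf_j$. This vanishes on
brackets by Stokes' theorem, so the derivation property gives
\[
\langle[a,b,c]\,d\rangle=-\langle c\,[a,b,d]\rangle .
\]
The null space of the form $\langle ab\rangle$ is thus an ideal for both
operations, and the functional vanishes on it. Let $\cA$ be the quotient, and
send $f\in E$ to the class of $sf$. An expression of degree $j\le K$ becomes
$s^j$ times its classical value, so its integral is unchanged. The map is
injective because $\langle(sf)^2\rangle=\int f^2$.

(b) Let $p_j=1-\eta\cos\theta_j$, with $0<\eta<1$. On trigonometric
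polynomials put $[f,g,h]=p_1p_2p_3\{f,g,h\}$. This is the Nambu bracket of the
volume form $d^3\theta/p_1p_2p_3$, so it has the three properties. It is a
determinant of the derivations $p_j\partial_j$, each of which preserves the
ideal $(p_1^K,p_2^K,p_3^K)$. Hence it descends to the quotient.

Now $e^{iK\theta_j}p_j^K$ is a polynomial of degree $2K$ in $e^{i\theta_j}$
with nonzero constant term. So the modes $e_m=e^{im\cdot\theta}$ with
$-K<m_j\le K$ form a basis of the quotient. For fixed $m,n,l$ and large $K$ no
reduction is needed in
\[
[e_m,e_n,e_l]=-i\det(m,n,l)\,p_1p_2p_3\,e_{m+n+l}.
\]
Taking $\eta=1/K$ gives the classical structure constants in the limit.
\end{proof}

Acting on itself by multiplication, $\cA$ is an algebra of commuting matrices,
so property 2 holds for the matrix product. For eleven elements
$X^\mu\in\cA$, the action
\[
\mathcal S=\big\langle[X^\mu,X^\nu,X^\rho]\,[X_\mu,X_\nu,X_\rho]\big\rangle
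\]
has finitely many variables and is exactly invariant under the Poincar\'e
group and under $\fg(\cA)$. For $K\ge6$ it equals the Schild action of the
bosonic membrane on all configurations in $E$. It is a classical
approximation only. The functional is not the matrix trace, the operators
$D(f,g)$ with $f,g\in E$ are nilpotent, and by Theorem \ref{t:loop} no other
finite-dimensional choice could give the correct one-loop traces.

Our results do not exclude a covariant Matrix theory. They leave open brackets
that obey the F.I.\ only at large $N$, nonlinear gauge transformations, and
fully discrete gauge algebras that are not generated by a skew-symmetric
triple bracket. They also leave open models that do not aim to recover all
VPD, such as \cite{yoneya,katagiri}. If a model uses a 3-Lie bracket of
$N\times N$ matrices that satisfies (\ref{lc}), with $N\ge4$, then Theorem
\ref{t:lc} shows that this bracket must be of trace type.

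\begin{thebibliography}{99}
\bibitem{bfss} T. Banks, W. Fischler, S. H. Shenker and L. Susskind,
Phys. Rev. D55 (1997) 5112.
\bibitem{hoppe} J. Hoppe, Ph.D. thesis, MIT (1982); B. de Wit, J. Hoppe and
H. Nicolai, Nucl. Phys. B305 (1988) 545.
\bibitem{almy} H. Awata, M. Li, D. Minic and T. Yoneya, \emph{On the
quantization of Nambu brackets}, hep-th/9906248.
\bibitem{minic} D. Minic, \emph{Towards covariant Matrix theory},
hep-th/0009131.
\bibitem{nambu} Y. Nambu, Phys. Rev. D7 (1973) 2405; V. T. Filippov,
Sib. Mat. Zh. 26, no. 6 (1985) 126; L. Takhtajan, Commun. Math. Phys. 160
(1994) 295.
\bibitem{positive} P.-A. Nagy, arXiv:0712.1398; G. Papadopoulos,
arXiv:0804.2662; J. P. Gauntlett and J. B. Gutowski, arXiv:0804.3078.
\bibitem{lorentz} P. de Medeiros, J. Figueroa-O'Farrill and
E. M\'endez-Escobar, arXiv:0805.4363 and arXiv:0806.3242.
\bibitem{zariski} G. Dito, M. Flato, D. Sternheimer and L. Takhtajan,
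Commun. Math. Phys. 183 (1997) 1.
\bibitem{trunc} P.-M. Ho, R.-C. Hou and Y. Matsuo, arXiv:0804.2110;
C.-S. Chu, P.-M. Ho, Y. Matsuo and S. Shiba, arXiv:0807.0812.
\bibitem{yoneya} T. Yoneya, arXiv:1603.06402 and arXiv:1612.08513.
\bibitem{katagiri} S. Katagiri, arXiv:2504.05940.
\bibitem{hm} T. H\"ubsch and D. Minic, arXiv:2610.19522, section 2.4.
\bibitem{procesi} C. Procesi, Adv. Math. 19 (1976) 306.
\bibitem{kasymov} Sh. M. Kasymov, Algebra i Logika 26 (1987) 277;
Siberian Math. J. 39 (1998) 289.
\bibitem{ling} W. X. Ling, \emph{On the structure of $n$-Lie algebras},
Ph.D. thesis, Siegen (1993). The statements used here are summarized in
J. Figueroa-O'Farrill, arXiv:0806.3534, sections 1 and 2.1.
\bibitem{bourbaki} N. Bourbaki, \emph{Lie Groups and Lie Algebras},
Chapter I, sections 5 and 6.
\bibitem{expansion} J. A. de Azc\'arraga, J. M. Izquierdo, M. Pic\'on and
O. Varela, hep-th/0212347.
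\end{thebibliography}

\end{document}
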